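\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,url}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cm}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Lc}{\mathcal{L}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Sharp Remez inequalities for area measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erd\'elyi, Li and Saff proved that a polynomial of degree $n$ which is bounded
by $1$ on a smooth plane domain, apart from a set of small area $s$, is bounded
by $\exp(Cn\sqrt s)$ on the whole domain. We find the best constant $C$ as
$s\to0$. For the unit disc it is $\sqrt{8/\pi}\,k/(1+k)=0.3475\ldots$, where
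$1+k+\log k=0$. It comes from an explicit solution of the corresponding extremal
problem for subharmonic functions and a half-plane, valid at every point and for
every value of the area. We also obtain the sharp pointwise estimate near the
boundary. Finally, we show that for the disc and $s=o(n^{-2})$ the correct
exponent is of order $(n^2s)^{2/3}$, and we find its constant as well.
\end{abstract}
\maketitle

\section{Main results and applications}

The inequality of Remez \cite{Remez} gives the exact bound for a polynomial on
an interval when the polynomial is known to be bounded by $1$ outside a set of
given length. The same problem on the circle was solved by Tikhonov and
Yuditskii \cite{TY}. For a plane domain, with area in place of length,
Erd\'elyi, Li and Saff \cite{ELS} proved in 1994 the bound $\exp(Cn\sqrt s)$,
where $n$ is the degree and $s$ is the area of the exceptional set. To our
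knowledge the best constant has not been found for any domain, not even
asymptotically for the disc. In this paper we determine it, as $s\to0$, for all
Jordan domains of class $C^2$.

We write $z=x+iy$ and $y^+=\max(y,0)$. The open upper and lower half-planes are
denoted by $\Pi_+$ and $\Pi_-$, and $|E|$ is the area of $E\subset\Cm$. Our
results are expressed through a function $K:\R\to(0,\infty)$, given in terms of
a parameter $k\in(0,1)$ by
\begin{equation}\label{defK}
 t=\sqrt{\frac2\pi}\,\frac{1+k+\log k}{\sqrt{m(k)}},\qquad
 K(t)=\sqrt{\frac8\pi}\,\frac{k}{\sqrt{m(k)}},\qquad
 m(k)=k^2-1-2\log k .
\end{equation}
Here $m(k)>0$ and $dt/dk=\sqrt{2/\pi}\,(1+k)^2k^{-1}m(k)^{-3/2}\log(1/k)$, and
$t$ increases from $-\infty$ to $+\infty$. Differentiation also gives
\[
 K'(t)=\frac{4k}{(1+k)^2},\qquad
 K(t)-tK'(t)=\sqrt{\frac8\pi}\,\frac{k\sqrt{m(k)}}{(1+k)^2}>0 .
\]
Consequently, for every $y\in\R$,
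\begin{equation}\label{mono}
 s\mapsto \sqrt s\,K(y/\sqrt s)\quad\text{is increasing on }(0,\infty).
\end{equation}
If $k_0=0.27846\ldots$ is the root of $1+k+\log k=0$, then $m(k_0)=(1+k_0)^2$,
and we put
\[
 \kappa:=K(0)=\sqrt{\frac8\pi}\,\frac{k_0}{1+k_0}=0.3475\ldots
\]

\begin{theorem}\label{main-half}
Let $s>0$ and let $u$ be a subharmonic function on $\Cm$ such that
$u(z)\le y^++C$ for some constant $C$, and
$|\{z\in\Pi_-:u(z)>0\}|\le s$. Then
\begin{equation}\label{half}
 u(z)\le\sqrt s\,K(y/\sqrt s),\qquad z\in\Cm .
\end{equation}
In particular, $u\le\kappa\sqrt s$ on $\overline{\Pi}_-$. For every $s>0$ and
every $z\in\Cm$ there is a function $u$ as above for which \eqref{half} is an
equality at $z$.
\end{theorem}

For example, suppose that an entire function satisfies
$|f(z)|\le Ce^{\sigma y^+}$, and that $|f|\le1$ in $\Pi_-$ outside a set of area
$s$. Then $|f|\le e^{\kappa\sigma\sqrt s}$ on the real line.

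Now let $G$ be a bounded Jordan domain with $C^2$ boundary. Let $\Phi$ be a
conformal map of $\Cm\setminus\overline G$ onto $\{|w|>1\}$ with
$\Phi(\infty)=\infty$. Its derivative extends continuously and without zeros to
$\partial G$ (see \cite[Section~3.3]{Pom}), and we set
\[
 \Lambda_G=\max_{\partial G}|\Phi'| .
\]
For the unit disc $\D$ we have $\Lambda_\D=1$. For $0<s<|G|$, denote by
$\Lc(G,s)$ the class of subharmonic functions $u$ on $\Cm$ such that
$u(z)-\log^+|z|$ is bounded above and
\[
 |\{z\in G:u(z)>0\}|\le s .
\]
The growth condition holds for $c+\int\log|z-\zeta|\,d\mu(\zeta)$, where $\mu$
is a compactly supported probability measure. These are the functions
considered in \cite{ELS}.

\begin{theorem}\label{main-dom}
Let $M_G(s)=\sup\{\max_{\overline G}u:\ u\in\Lc(G,s)\}$. Then
\[
 \lim_{s\to0}\frac{M_G(s)}{\sqrt s}=\kappa\Lambda_G .
\]
\end{theorem}

In Section~\ref{poly} we apply this to $u=\frac1n\log|P|$. We obtain the bound
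$\exp((\kappa\Lambda_G+o(1))n\sqrt s)$ for polynomials of degree at most $n$,
uniformly in $n$, and we show that it is sharp whenever $n^2s\to\infty$. For the
disc we also find the sharp asymptotics in the opposite range $n^2s\to0$. In
Section~\ref{local} we estimate $u$ at a prescribed point, and we identify $\pi$
as the critical exponent in a pointwise inequality from \cite{And}. All our
results for bounded domains concern small $s$. We do not compute $M_G(s)$ for a
fixed $s$, nor the asymptotics for polynomials when $n^2s$ has a finite positive
limit.

The proof of Theorem~\ref{main-half} has two steps. The first is a reduction to
simply connected domains by Steiner symmetrization of harmonic measure, a
classical tool which goes back to Haliste \cite{Hal}; see also \cite{Bae}. In
the second we observe that the exceptional area is a convex quadratic functional
of the Riemann map, while the constraints are linear. This leads to an obstacle
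problem on the line, which we solve in closed form. Symmetrization followed by
an extremal problem for the Riemann map has been used for other area problems by
Aharonov, Shapiro and Solynin \cite{AhShSo} and by Barnard, Pearce and Solynin
\cite{BPS}.

\section{Proof of Theorem \ref{main-half}}

We begin with the extremal domains. For $0<a<b$ and $k=a/b$, put
\[
 y_{a,b}=\frac b2\,(1+k+\log k),\qquad s_{a,b}=\frac{\pi b^2}{8}\,m(k).
\]
By \eqref{defK}, every pair $(y,s)\in\R\times(0,\infty)$ has the form
$(y_{a,b},s_{a,b})$, and
\begin{equation}\label{aK}
 a=\sqrt{s_{a,b}}\;K\bigl(y_{a,b}/\sqrt{s_{a,b}}\bigr).
\end{equation}
For fixed $a$ we have $\partial y_{a,b}/\partial b=\frac12\log k<0$. As $b$ runs
over $(a,\infty)$, the number $y_{a,b}$ decreases from $a$ to $-\infty$.

\begin{lemma}\label{extremal}
Let $0<a<b$. There are a compactly supported function $H\ge0$ of class $C^1$,
with $H'$ of bounded variation, and a conformal map $Z$ of $\Pi_+$ onto
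$\{y>-H(x)\}$, of class $C^1$ on $\overline\Pi_+$, with the following
properties.
\begin{enumerate}
\item[(i)] $Z(w)=w+O(|w|^{-1})$ and $Z'(w)=1+O(|w|^{-2})$ as $w\to\infty$.
\item[(ii)] For $\xi\in\R$ we have $2\Re Z'(\xi)-1\ge ab/(\xi^2+a^2)$, with
equality if $\Im Z(\xi)\neq0$.
\item[(iii)] $Z(ia)=iy_{a,b}$ and $\int_\R H\,dx=s_{a,b}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c=\sqrt{b^2-a^2}$ and $\delta=b-a$. Let $S=\sqrt{w^2-c^2}$ be the branch
on $\overline\Pi_+$ with $S\sim w$ at infinity, and let $q=w+S$. Then
$|q|\ge c>\delta$ and $c^2/q=w-S$. We prescribe $Z'=q^2/(q^2+\delta^2)$. This
function is holomorphic in $\Pi_+$, is continuous on $\overline\Pi_+$, and has
real part greater than $1/2$. We choose the primitive for which
\begin{equation}\label{Zinf}
 Z(w)=w+\frac{\delta^2}{4w}+O(|w|^{-3}),\qquad w\to\infty .
\end{equation}
Then (i) holds. From the identities
\[
 (a+b)(q^2+\delta^2)=2q(bw+aS),\qquad (bw+aS)(bw-aS)=c^2(w^2+a^2)
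\]
we get
\begin{equation}\label{Zprime}
 2Z'(w)-1=\frac{aw+bS}{bw+aS}=\frac{ab+wS}{w^2+a^2}.
\end{equation}

Put $h_0=-\Im Z$ on $\R$. For $|\xi|\ge c$ we have $\xi S(\xi)\ge0$. Hence $Z'$
is real there, and $h_0$ vanishes there by \eqref{Zinf}. For $|\xi|<c$ we have
$S(\xi)=i\sqrt{c^2-\xi^2}$, so
\[
 \Re Z'(\xi)=\frac12+\frac{ab}{2(\xi^2+a^2)},\qquad
 h_0'(\xi)=-\frac{\xi\sqrt{c^2-\xi^2}}{2(\xi^2+a^2)} .
\]
This proves (ii) and shows that $h_0\ge0$. Since $\Re Z'>1/2$ on the convex set
$\overline\Pi_+$, the map $Z$ is injective. It sends $\R$ to the graph of $-H$,
where $H(\Re Z(\xi))=h_0(\xi)$, and it sends $\Pi_+$ onto the region above this
graph. The slope $h_0'/\Re Z'$ is continuous and has bounded variation.

On the imaginary axis $Z'$ is real, so $Z(ia)$ is purely imaginary. The
substitution $\rho=\eta+\sqrt{\eta^2+c^2}$ gives
\begin{align*}
 a-\Im Z(ia)&=\int_a^\infty(Z'(i\eta)-1)\,d\eta
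 =\int_{a+b}^\infty\frac{\delta^2}{\rho^2-\delta^2}\,
   \frac{\rho^2+c^2}{2\rho^2}\,d\rho\\
 &=\int_{a+b}^\infty\Bigl(\frac{b\delta}{\rho^2-\delta^2}
   -\frac{c^2}{2\rho^2}\Bigr)d\rho
 =\frac b2\log\frac ba-\frac\delta2 .
\end{align*}
Thus $Z(ia)=iy_{a,b}$. The bounded harmonic function $\Im(w-Z(w))$ is the
Poisson integral of $h_0$. Evaluating it at $ia$, and at infinity by means of
\eqref{Zinf}, we find
\begin{equation}\label{moments}
 \int_\R\frac{a\,h_0(\xi)}{\xi^2+a^2}\,d\xi=\pi(a-y_{a,b}),\qquad
 \int_\R h_0\,d\xi=\frac{\pi\delta^2}4 .
\end{equation}
Therefore
\[
 \int_\R H\,dx=\int_\R h_0\Re Z'\,d\xi
 =\frac{\pi\delta^2}{8}+\frac{\pi b}{2}(a-y_{a,b})
 =\frac{\pi b^2}{8}\,m(k).\qedhere
\]
\end{proof}

We call a domain $D$ \emph{admissible} if it properly contains $\Pi_+$ and is
one of the two sides of a simple $C^\infty$ curve that coincides with $\R$
outside a compact set. For such a domain there is a conformal map $F:\Pi_+\to D$
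with $F(w)/w\to1$ at infinity, unique up to a real translation of $w$. It is
smooth up to the boundary by the Kellogg--Warschawski theorem
\cite[Section~3.3]{Pom}. By reflection, $F(w)-w$ is holomorphic at infinity and
takes a real value there. The function $h=-\Im F|_\R$ is nonnegative, has
compact support and is not identically zero, and $\Im(w-F(w))$ is its Poisson
integral. Hence $U_D=\Im F^{-1}$ is harmonic in $D$ and
\begin{equation}\label{UD}
 U_D(z)>y^+,\qquad z\in D .
\end{equation}
The next lemma is the main step.

\begin{lemma}\label{area}
If $D$ is admissible and $A=|D\cap\Pi_-|$, then
$U_D(z)\le\sqrt A\,K(y/\sqrt A)$ for all $z\in D$.
\end{lemma}

\begin{proof}
Put $a=U_D(z)$. After a translation of $w$ we may assume that $F(ia)=z$, so that
\begin{equation}\label{constraint}
 \int_\R\frac{a\,h(\xi)}{\xi^2+a^2}\,d\xi=\pi(a-y).
\end{equation}
Since $y<a$, there is $b>a$ with $y_{a,b}=y$. Take the corresponding map $Z$ and
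$h_0=-\Im Z|_\R$, and let $\varphi=F-w$ and $\psi=Z-w$. If $f_1,f_2$ are real
linear combinations of $\varphi$ and $\psi$, Green's identity for $\Im f_1$ and
$\Im f_2$ reads
\begin{equation}\label{green}
 -\int_\R\Im f_1\,\Re f_2'\,d\xi=\Re\int_{\Pi_+}f_1'\,\overline{f_2'} ,
\end{equation}
the last integral being taken with respect to area. There is no contribution
from infinity, because $\Im f_1=O(|w|^{-1})$ and $f_2'=O(|w|^{-2})$.

The area $A$ is the integral of $-y\,dx$ along $\partial D$. Thus
\[
 A=\int_\R h\Re F'\,d\xi=\int_\R h\,d\xi+\int_{\Pi_+}|\varphi'|^2,
 \qquad
 s_{a,b}=\int_\R h_0\,d\xi+\int_{\Pi_+}|\psi'|^2 .
\]
We subtract and apply \eqref{green} with $f_1=\varphi-\psi$ and $f_2=\psi$:
\[
 A-s_{a,b}=\int_\R(h-h_0)(2\Re Z'-1)\,d\xi+\int_{\Pi_+}|\varphi'-\psi'|^2 .
\]
At the points where the inequality in Lemma~\ref{extremal}(ii) is strict we have
$h_0=0$, and so $h-h_0\ge0$. Consequently
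\[
 A-s_{a,b}\ge\int_\R(h-h_0)\,\frac{ab}{\xi^2+a^2}\,d\xi=0
\]
by \eqref{moments} and \eqref{constraint}. The lemma now follows from \eqref{aK}
and \eqref{mono}.
\end{proof}

Let $E\subset\Cm$ be open or closed, and let $\Im z<Y$. We denote by $p_Y(z,E)$
the probability that a planar Brownian motion started at $z$ stays in $E$ up to
and including the first time $\tau$ at which its imaginary part equals $Y$. The
following is the form of Steiner symmetrization that we need. Its proof is in
the Appendix.

\begin{lemma}\label{symm}
Let $\Omega\subset\Cm$ be open with $|\Omega\cap\Pi_-|<A$. Let $z=x+iy$ and
$Y>y^+$. Then $p_Y(z,\Omega)\le\sup_D p_Y(iy,D)$, where $D$ runs over the
admissible domains with $|D\cap\Pi_-|<A$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main-half}]
We may assume that $C\ge0$. Fix $z$, $A>s$ and $Y>y^+$. By the outer regularity
of area there is an open set $\Omega\supset\{u>0\}$ with $|\Omega\cap\Pi_-|<A$.
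The subharmonic function $u^+$ vanishes outside $\Omega$ and is at most $Y+C$ on
$\{\Im\zeta\le Y\}$. Its composition with Brownian motion, stopped at $\tau$ or
on leaving $\Omega$, is a bounded submartingale. Hence
\[
 u(z)\le (Y+C)\,p_Y(z,\Omega).
\]
Let $D$ be admissible with $|D\cap\Pi_-|<A$. If $iy\notin D$, then
$p_Y(iy,D)=0$. If $iy\in D$, we apply optional stopping to the positive harmonic
function $U_D$. With \eqref{UD}, Lemma~\ref{area} and \eqref{mono}, this gives
\[
 Y\,p_Y(iy,D)\le U_D(iy)\le\sqrt A\,K(y/\sqrt A).
\]
By Lemma~\ref{symm}, $u(z)\le(1+C/Y)\sqrt A\,K(y/\sqrt A)$. Letting $Y\to\infty$
and $A\to s$, we obtain \eqref{half}.

To see that equality occurs, we may assume that $z=iy$. Choose $a,b$ with
$(y_{a,b},s_{a,b})=(y,s)$. Let $u=\Im Z^{-1}$ on $Z(\Pi_+)$ and $u=0$ elsewhere.
This function is continuous, nonnegative, and harmonic where it is positive, so
it is subharmonic. It satisfies the growth condition with $C=\max H$. By
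Lemma~\ref{extremal}(iii), we have $|\{u>0\}\cap\Pi_-|=s$ and $u(iy)=a$. By
\eqref{aK}, $a$ is the right-hand side of \eqref{half}.
\end{proof}

\section{Proof of Theorem \ref{main-dom}}

Let $g$ be the Green function of $\Cm\setminus\overline G$ with pole at
infinity, that is, $g=\log|\Phi|$ outside $\overline G$ and $g=0$ on
$\overline G$. By the maximum principle,
\begin{equation}\label{BW}
 u\le g+\max_{\overline G}u,\qquad u\in\Lc(G,s).
\end{equation}
We write $\nu(\zeta)$ for the outer unit normal at $\zeta\in\partial G$.

We will use a standard compactness property
\cite[Theorems 3.2.12 and 3.2.13]{Hor}. A locally uniformly bounded sequence of
subharmonic functions has a subsequence $v_j$ that converges in $L^1_{\rm loc}$
and almost everywhere to a subharmonic function $v$. Moreover,
$\limsup_j\max_Ev_j\le\max_Ev$ for every compact set $E$.

\begin{lemma}\label{blowup}
Let $A>0$, $\zeta_j\in\partial G$, $\zeta_j\to\zeta$ and $r_j\to0^+$. Suppose
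that $u_j\in\Lc(G,Ar_j^2)$ and $\max_{\overline G}u_j\le Cr_j$ for a constant
$C>0$. Then for every $t\in\R$
\[
 \limsup_{j\to\infty}\frac{u_j(\zeta_j+tr_j\nu(\zeta_j))}{r_j}
 \le|\Phi'(\zeta)|\sqrt A\,K(t/\sqrt A).
\]
\end{lemma}

\begin{proof}
Put $L=|\Phi'(\zeta)|$, $T_j(z)=\zeta_j-ir_j\nu(\zeta_j)z$ and
$v_j=(Lr_j)^{-1}u_j^+\circ T_j$. We have $g(p)=(L+o(1))\dist(p,G)$ as
$p\to\zeta$. Hence $(Lr_j)^{-1}g\circ T_j\to y^+$ locally uniformly, and by
\eqref{BW} the $v_j$ are locally uniformly bounded. We pass to a subsequence
which realizes the upper limit and converges to a subharmonic function $v$ as
above. Then $v\le y^++C/L$ almost everywhere, and hence everywhere.

If $z\in\Pi_-$, then $T_j(z)\in G$ for large $j$. Fatou's lemma therefore gives
\[
 |\{v>0\}\cap\Pi_-|\le\liminf_j\, r_j^{-2}\,|\{u_j>0\}\cap G|\le A .
\]
By Theorem~\ref{main-half},
$\limsup_jv_j(it)\le v(it)\le\sqrt A\,K(t/\sqrt A)$.
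\end{proof}

By the total rotation of a $C^1$ curve we mean the total variation of its
tangent angle.

\begin{lemma}\label{dent}
Let $\zeta\in\partial G$ and $t\in\R$. For all small $s>0$ there is a Jordan
domain $G_s\subset G$ with $|G\setminus G_s|=s$, whose boundary is $C^1$ and has
total rotation bounded independently of $s$, such that the Green function $g_s$
of $\Cm\setminus\overline{G_s}$ with pole at infinity satisfies
\[
 \liminf_{s\to0}\frac{g_s(\zeta+t\sqrt s\,\nu(\zeta))}{\sqrt s}
 \ge|\Phi'(\zeta)|\,K(t).
\]
Extended by zero to $\overline{G_s}$, the function $g_s$ belongs to $\Lc(G,s)$.
\end{lemma}

\begin{proof}
We may assume that $\zeta=0$ and $\nu(\zeta)=i$. Near the origin $G$ is then
given by $y<\gamma(x)$, with $\gamma\in C^2$ and $\gamma(0)=\gamma'(0)=0$.
Choose $a,b$ with $y_{a,b}=t$ and $s_{a,b}=1$, so that $a=K(t)$, and take $H$
and $Z$ from Lemma~\ref{extremal}. With $r=\sqrt s$, we define $G_s$ by
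replacing $\gamma(x)$ with $\gamma(x)-rH(x/r)$. The area removed is $s$. The
total rotation increases by at most the variation of $H'$. It is also clear that
$g_s\in\Lc(G,s)$ and $g_s\ge g$.

On every compact subset of $Z(\Pi_+)$ the functions $g_s(rz)/r$ are positive and
harmonic when $s$ is small. Consider a sequence $s\to0$ along which their values
at $it$ tend to the lower limit, which we may assume to be finite. By Harnack's
theorem, a subsequence converges in $Z(\Pi_+)$ to a harmonic function $v$. Since
$g_s\ge g$, we have $v\ge Ly^+$ with $L=|\Phi'(\zeta)|$. So $v\circ Z$ is a
nonnegative harmonic function in $\Pi_+$, and
$\liminf_{\eta\to\infty}v(Z(i\eta))/\eta\ge L$. The Herglotz representation
shows that $v(Z(w))\ge L\Im w$. At $w=ia$ this is $v(it)\ge LK(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-dom}]
Lemma~\ref{dent}, applied with $t=0$ at a point where $|\Phi'|=\Lambda_G$, shows
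that the lower limit is at least $\kappa\Lambda_G$.

Suppose that the upper limit exceeds $\kappa\Lambda_G$. Then there are
$\theta>\kappa\Lambda_G$, $s_j\to0$ and $u_j\in\Lc(G,s_j)$ such that
\[
 r_j:=\max_{\overline G}u_j\ge\theta\sqrt{s_j}.
\]
We claim that $r_j\to0$. If not, then by \eqref{BW} a subsequence of $u_j^+/r_j$
is locally uniformly bounded and converges to a subharmonic function $v\ge0$.
This function vanishes almost everywhere in $G$, and $\max_{\overline G}v\ge1$.
But $G$ has density at least $1/2$ at every $p\in\overline G$. The sub-mean
value inequality and upper semicontinuity give $v(p)\le v(p)/2$. So $v=0$ on
$\overline G$, which is a contradiction.

By the maximum principle, $r_j=u_j(\zeta_j)$ for some $\zeta_j\in\partial G$,
and we may assume that the $\zeta_j$ converge. Lemma~\ref{blowup} with
$A=\theta^{-2}$ and $t=0$ yields $1\le\kappa\Lambda_G/\theta$, contrary to the
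choice of $\theta$.
\end{proof}

\section{Applications, the Remez inequality for polynomials}\label{poly}

For $n\ge1$, let $\mathcal P_n(G,s)$ be the set of complex polynomials $P$ of
degree at most $n$ such that $|\{z\in G:|P(z)|>1\}|\le s$. Put
\[
 R_n(G,s)=\sup\bigl\{\max\nolimits_{\overline G}|P|:\
 P\in\mathcal P_n(G,s)\bigr\}.
\]
The one-dimensional analogues of this quantity are known exactly. For $[-1,1]$
the extremal polynomial is a rescaled Chebyshev polynomial \cite{Remez}. For the
circle, Erd\'elyi \cite{Erd} proved a bound of the form $\exp(Cns)$, and the
exact value was found in \cite{TY}. Gorbachev and Tikhonov \cite{GT} have
recently treated the $L^p$ norms on the circle. In all these cases the extremal
exceptional set is an interval or an arc.

In the plane one has to find the shape of the exceptional set as well as its
position. The estimate $\log R_n(G,s)\le C(G)\,n\sqrt s$ for small $s$ is from
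\cite{ELS}. For further estimates with respect to area we refer to Andrievskii
and Ruscheweyh \cite{AR} and to the survey \cite{And}. We will see that the
sharp form depends on whether $\sqrt s$ is larger or smaller than $1/n$.

\subsection{The range $n^2s\to\infty$}

\begin{theorem}\label{large}
For every $\varepsilon>0$ there is $s_0>0$ such that
\[
 R_n(G,s)\le\exp\bigl((\kappa\Lambda_G+\varepsilon)\,n\sqrt s\bigr),
 \qquad n\ge1,\quad 0<s<s_0 .
\]
If $s\to0$ and $n^2s\to\infty$, then
$\log R_n(G,s)\sim\kappa\Lambda_G\,n\sqrt s$.
\end{theorem}

\begin{proof}
If $P\in\mathcal P_n(G,s)$ is not identically zero, then
$\frac1n\log|P|\in\Lc(G,s)$. So the first assertion follows from
Theorem~\ref{main-dom}.

For the lower bound take $G_s$ from Lemma~\ref{dent}, and let $\Phi_s$ be its
exterior conformal map. Let $F_n$ be its $n$th Faber polynomial, that is, the
polynomial part of $\Phi_s^n$ at infinity. The Faber polynomials of a Jordan
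domain whose boundary has total rotation $V$ are bounded by $V/\pi$ on its
closure; see \cite{KP} and \cite[Chapter~I, \S6]{Gai}. Hence $|F_n|\le B$ on
$\overline{G_s}$, with $B$ independent of $n$ and $s$, and
$P=F_n/B\in\mathcal P_n(G,s)$. The function $F_n-\Phi_s^n$ vanishes at infinity
and is bounded by $B+1$ on $\partial G_s$. By the maximum principle,
\begin{equation}\label{faber}
 |P|\ge B^{-1}\bigl(e^{ng_s}-B-1\bigr)\qquad\text{outside }G_s .
\end{equation}
It remains to choose $t=0$ and $|\Phi'(\zeta)|=\Lambda_G$ in Lemma~\ref{dent},
and to evaluate \eqref{faber} at $\zeta$, where $ng_s(\zeta)\to\infty$.
\end{proof}

\subsection{The range $n^2s\to0$}

Here the exponent $n\sqrt s$ is no longer of the right order.

\begin{theorem}\label{small}
As $n^2s\to0$, uniformly in $n\ge1$,
\[
 \log R_n(\D,s)\sim\kappa_1\,(n^2s)^{2/3},\qquad
 \kappa_1=\Bigl(\frac{3^5}{2^{13}}\Bigr)^{1/3}=0.3095\ldots
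\]
\end{theorem}

\begin{proof}
Let $Q(\zeta)=\sum_{j=0}^nc_j\zeta^j$ satisfy $|Q|\le1$ on $\D$ and $Q(1)=1$.
Put
\[
 f(z)=Q(e^{-iz/n})=\sum_{j=0}^n c_je^{-it_jz},\qquad t_j=j/n .
\]
Then $|f(z)|\le e^{y^+}$ and $f(0)=1$. By the Cauchy estimates there is an
absolute constant $r_0\in(0,1)$ such that
\begin{equation}\label{taylor}
 \log f(z)=-i\alpha z-\beta z^2+O(|z|^3),\qquad |z|\le r_0,
\end{equation}
where $\alpha=\sum c_jt_j$ and $2\beta=\sum c_jt_j^2-\alpha^2$. The numbers
$|\alpha|$, $|\beta|$ and the implied constant are bounded by an absolute
constant. The inequality $\log|f|\le y^+$ shows that $\alpha\in[0,1]$ and
$\Re\beta\ge0$.

We now argue as in the proof of Bernstein's inequality by an interpolation
formula. On $[0,1]$ we have
$t(1-t)=\sum_{l\ne0}(1-e^{-2\pi ilt})/(2\pi^2l^2)$. Hence
\[
 \alpha-\alpha^2-2\beta=\sum_jc_jt_j(1-t_j)
 =\sum_{l\ne0}\frac{1-f(2\pi l)}{2\pi^2l^2},
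\]
and the right-hand side has nonnegative real part. It follows that
\begin{equation}\label{alphabeta}
 \alpha^2\Re\beta\le\frac{\alpha^3(1-\alpha)}2\le\frac{27}{512}.
\end{equation}
We also note that for $\alpha_0,\beta_0\ge0$
\begin{equation}\label{parab}
 \bigl|\{X+iY:\ Y<0,\ \alpha_0Y-\beta_0X^2>-1\}\bigr|
 =\frac{4}{3\alpha_0\sqrt{\beta_0}}\in(0,\infty].
\end{equation}
This area equals $\kappa_1^{-3/2}$ when $\alpha_0^2\beta_0=27/512$.

For the upper bound, consider a sequence of polynomials
$P\in\mathcal P_n(\D,s)$ with $n^2s\to0$ and
$\varepsilon:=\log\max_{\overline\D}|P|>0$. After a rotation the maximum is
attained at $1$, and we take $Q=P/P(1)$. The map $z\mapsto e^{-iz/n}$ is
injective for $|z|<r_0$ and has Jacobian $n^{-2}e^{2y/n}$. Therefore
\[
 n^2s\ge\int_{\{|z|<r_0,\ y<0,\ \log|f|>-\varepsilon\}}e^{2y}\,dx\,dy .
\]
Since $\log|f(z)|\ge-C|z|$ for $|z|\le r_0$, this forces $\varepsilon\to0$.
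Along any subsequence on which $\alpha\to\alpha_0$ and $\Re\beta\to\beta_0$, the
expansion \eqref{taylor} gives
\[
 \varepsilon^{-1}\log|f(\sqrt\varepsilon X+i\varepsilon Y)|
 \to\alpha_0Y-\beta_0X^2 .
\]
By Fatou's lemma, \eqref{parab} and \eqref{alphabeta}, we conclude that
$\liminf n^2s\,\varepsilon^{-3/2}\ge\kappa_1^{-3/2}$, as required.

For the lower bound we start from $(1+3\zeta^n)/4$, which gives equality in
\eqref{alphabeta}. Its modulus has $n$ maxima on the circle, and we lower all of
them but one. For a small $\delta\in(0,1/2)$ let
\[
 Q(\zeta)=(1-\delta)\,\frac{1+3\zeta^n}{4}+\delta\,\frac{1-\zeta^n}{n(1-\zeta)} .
\]
Both fractions are bounded by $1$ on $\D$ and equal $1$ at $\zeta=1$. The
numbers $\alpha$ and $\beta$ are real, with $\alpha=\frac34+O(\delta)$ and
$\beta=\frac3{32}+O(\delta)$ uniformly in $n$.

Let $\varepsilon$ be small in terms of $\delta$. Suppose that
$|Q(\zeta)|>e^{-\varepsilon}$ at $\zeta=e^{-iz/n}$, where $y<0$ and
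$|x|\le\pi n$. Then the first fraction has modulus at least $1-2\varepsilon$,
and the second has modulus at least $1-\varepsilon/\delta$. Since
\[
 |1+3\zeta^n|^2=(1+3e^y)^2-6e^y(1-\cos x),
\]
we get $|y|+\dist(x,2\pi\mathbb Z)^2\le C\varepsilon$, and thus
$|1-\zeta^n|=O(\sqrt\varepsilon)$. If $|x|\ge\pi$, then
$n|1-\zeta|\ge|x|/\pi\ge1$, and the second fraction would be
$O(\sqrt\varepsilon)$. So $|x|<\pi$, and $|y|+x^2\le C\varepsilon$. In this
region $\log|f|=\alpha y-\beta x^2+O(\varepsilon^{3/2})$. By \eqref{parab},
\[
 n^2\,\bigl|\{\zeta\in\D:e^\varepsilon|Q(\zeta)|>1\}\bigr|
 \le\bigl(1+O(\delta)+O(\sqrt\varepsilon)\bigr)\,(\varepsilon/\kappa_1)^{3/2},
\]
uniformly in $n$. Given $0<\theta<\kappa_1$, take
$\varepsilon=\theta(n^2s)^{2/3}$. If $\delta$ and then $n^2s$ are small enough,
we obtain $e^\varepsilon Q\in\mathcal P_n(\D,s)$. Hence
$\log R_n(\D,s)\ge\theta(n^2s)^{2/3}$.
\end{proof}

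\section{Local estimates: pointwise Remez inequalities}\label{local}

Away from the boundary the uniform bound can be improved. According to
\cite[Theorem~3.6]{And}, for small $s$ the logarithmic potentials in $\Lc(\D,s)$
satisfy
\begin{equation}\label{andr}
 u(z)\le c_1\sqrt s\,\exp\Bigl(-c_2\,\frac{\dist(z,\partial G)^2}{s}\Bigr),
 \qquad z\in G,
\end{equation}
with $G=\D$ and some positive constants $c_1,c_2$. An example given there shows
that necessarily $c_2\le4$. The function $K$ gives the exact form of this
estimate at distances of order $\sqrt s$ from the boundary.

\begin{theorem}\label{pointwise}
Let $\zeta\in\partial G$, $t\in\R$ and $z_s=\zeta+t\sqrt s\,\nu(\zeta)$. Then
\[
 \lim_{s\to0}\ \sup_{u\in\Lc(G,s)}\frac{u(z_s)}{\sqrt s}=|\Phi'(\zeta)|\,K(t).
\]
The supremum of $\log|P(z_s)|/(n\sqrt s)$ over $P\in\mathcal P_n(G,s)$ has the
same limit as $s\to0$ and $n^2s\to\infty$.
\end{theorem}

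\begin{proof}
By Theorem~\ref{main-dom} we have $M_G(s)=O(\sqrt s)$. So Lemma~\ref{blowup}
applies with $r_j=\sqrt{s_j}$ and $A=1$, for any sequence $s_j\to0$, and gives
both upper bounds. The lower bounds follow from Lemma~\ref{dent} and
\eqref{faber}.
\end{proof}

\begin{corollary}
If $0<c_2<\pi$, there is $c_1$ such that \eqref{andr} holds for all small $s$
and all $u\in\Lc(G,s)$. If $c_2>\pi$, there is no such $c_1$.
\end{corollary}

\begin{proof}
As $k\to0$ in \eqref{defK} we have $\pi t^2=\log(1/k)-\frac32+o(1)$. Hence
\[
 K(t)\sim\frac{2e^{-3/2}}{\pi|t|}\,e^{-\pi t^2},\qquad t\to-\infty ,
\]
and the second assertion follows from Theorem~\ref{pointwise}.

The first assertion is a consequence of Tsuji's estimate
\cite[Theorem~III.67]{Tsu}, which we recall. Let $\Omega$ be open, $z\in\Omega$,
$d>0$ and $0<\theta<1$. Let $\ell(r)$ be the length of
$\Omega\cap\{|\zeta-z|=r\}$. Put $\ell^*(r)=\infty$ if the whole circle lies in
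$\Omega$, and $\ell^*(r)=\ell(r)$ otherwise. Then the harmonic measure $\omega$
of the circle $\{|\zeta-z|=d\}$ at $z$, relative to $\Omega\cap\{|\zeta-z|<d\}$,
satisfies
\[
 \omega\le C(\theta)\exp\Bigl(-\pi\int_0^{\theta d}\frac{dr}{\ell^*(r)}\Bigr).
\]

Let $u\in\Lc(G,s)$ and $z\in G$ with $u(z)>0$. Take $d=\dist(z,\partial G)$ and
an open set $\Omega\supset\{u>0\}\cap G$ with $|\Omega|\le s/\theta$. By the
maximum principle, $u(z)\le M_G(s)\,\omega$. For $\lambda>0$ the inequality
$1/\ell^*\ge2\lambda-\lambda^2\ell$ can fail only on full circles of radius less
than $1/(\pi\lambda)$, and there it fails by at most $2\lambda$. With
$\lambda=\theta^2d/s$ we get
\[
 \int_0^{\theta d}\frac{dr}{\ell^*(r)}
 \ge2\lambda\theta d-\frac{\lambda^2s}{\theta}-\frac2\pi
 =\frac{\theta^3d^2}{s}-\frac2\pi .
\]
Since $M_G(s)=O(\sqrt s)$, this proves \eqref{andr} with $c_2=\pi\theta^3$.
\end{proof}

\section{Appendix, Proof of Lemma \ref{symm}}

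We use the known probabilistic approach to symmetrization, in which one
conditions on a coordinate of the Brownian motion. It rests on the inequality of
Brascamp, Lieb and Luttinger \cite{BLL}. If $f_1,\dots,f_J\ge0$ are integrable
functions on $\R$ and $L_1,\dots,L_J$ are linear forms on $\R^N$, then
\[
 \int_{\R^N}\prod_jf_j(L_jx)\,dx\le\int_{\R^N}\prod_jf_j^*(L_jx)\,dx,
\]
where $f_j^*$ is the symmetric decreasing rearrangement of $f_j$.

Almost surely $\tau<\infty$, and the path up to time $\tau$ is compact. Hence
$p_Y(z,\Omega)$ is the supremum of $p_Y(z,E)$ over the compact sets
$E\subset\Omega$. Fix such a set $E$. Let
$E_\eta=\{\xi\in\R:\xi+i\eta\in E\}$, let $2l(\eta)$ be the length of $E_\eta$,
and put
\[
 E^*=\{\xi+i\eta:\ E_\eta\ne\emptyset,\ |\xi|\le l(\eta)\}.
\]
The function $l$ is bounded and upper semicontinuous. So $E^*$ is compact, and
$|E^*\cap\Pi_-|=|E\cap\Pi_-|<A$.

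We condition on the imaginary part $\eta(\cdot)$ of the Brownian motion. It
determines $\tau$ and is independent of the real part. Let $N$ be a power of
$2$, let $\tau_j=j\tau/N$, and let $\gamma$ be the centred Gaussian density of
variance $\tau/N$. The conditional probability that the path lies in $E$ at the
times $\tau_1,\dots,\tau_N$ is
\[
 \int_{\R^N}\gamma(\xi_1-x)\prod_{j=2}^N\gamma(\xi_j-\xi_{j-1})
 \prod_{j=1}^N\mathbf 1_{E_{\eta(\tau_j)}}(\xi_j)\,d\xi .
\]
By the rearrangement inequality, it does not decrease when $x$ is replaced by
$0$ and $E$ by $E^*$. We let $N\to\infty$, using that the paths are continuous
and both sets are closed, and then we average over $\eta(\cdot)$. The result is
$p_Y(z,E)\le p_Y(iy,E^*)$.

It remains to find an admissible domain $D\supset E^*$ with $|D\cap\Pi_-|<A$.
Choose $T>0$ such that $E^*\subset\{\Im\zeta>-T\}$. By upper semicontinuity
there is a smooth function $l_1>l$ on $[-T,0]$ with $2\int_{-T}^0l_1\,d\eta<A$.
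The domain
\[
 \Pi_+\cup\{\xi+i\eta:\ -T<\eta\le0,\ |\xi|<l_1(\eta)\}
\]
contains $E^*$. Its boundary is a simple curve in $\overline\Pi_-$ which is
smooth except at four corners. We round these corners within $\overline\Pi_-$,
in neighbourhoods so small that they miss $E^*$ and the area below the real axis
stays less than $A$. This gives the required domain $D$. \qed

\end{document}
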